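# Stability Diagram for the Stationary States of the Winfree Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the infinite-$N$ Winfree model with frequencies distributed uniformly on $[1-\gamma,1+\gamma]$. We give an exact stability criterion for incoherence, partial death and death, and prove that it implies nonlinear attraction, despite the jumps in the frequency density. If $\gamma>\gamma_c\approx0.2956$, there is one stationary state at every coupling strength, and it is stable. If $1/5\le\gamma<\gamma_c$, stable partial death extends into the region usually assigned to death, so the long-term behavior depends on the initial condition. When the coupling is small compared with the spread, the stationary state attracts every square-integrable initial density.

---

Winfree's model [1] showed that synchronization can set in like a phase transition, and it led to the better known model of Kuramoto [2]. Its phase diagram was drawn by Ariaratnam and Strogatz [3] for sinusoidal coupling and uniformly distributed frequencies. Three of the phases are stationary: incoherence, partial death and death. Later work examined the unlocking transition [4], the onset of partial death [5] and generalized couplings [6]. For Lorentzian frequencies, the Ott–Antonsen ansatz [7] gives a planar system whose bifurcations, including a region of bistability, have been mapped [8]. Rigorous results have concerned death and locking [9]. In particular, Ryoo [10] proved that the finite system dies from almost every initial condition once the coupling exceeds twice the largest frequency.

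The stationary part of the original diagram has remained unproved. Reference [3] determines where partial death exists but does not analyze its stability, and it finds incoherence to be at best neutrally stable. In the Kuramoto model, neutral stability has been upgraded to attraction by nonlinear Landau damping [11,12], but those theorems need a regular frequency density. The uniform density jumps at both ends. Free dephasing then gives only $1/t$ decay, and the dispersion function is unbounded on the imaginary axis.

In this Letter we determine the nonlinear stability of all three stationary phases, apart from the marginal cases. The main idea is to treat the oscillators at the two ends of the frequency range as a passive load, in the sense of control theory [13], instead of as a small perturbation.

The model is
$$\dot\theta_i=\omega_i-\sigma(t)\sin\theta_i,\qquad \sigma=\frac\kappa N\sum_{j=1}^NP(\theta_j),\tag{1}$$
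with $\kappa>0$ and $P=1+\cos\theta$. The frequencies are uniform on $I=[a,b]=[1-\gamma,1+\gamma]$, where $0<\gamma<1$. For $N=\infty$ the phase density $p(\theta,t,\omega)$ obeys
$$\partial_tp+\partial_\theta[(\omega-\sigma\sin\theta)p]=0,\qquad \sigma=K\int_I\int_0^{2\pi}Pp\,d\theta\,d\omega,\qquad K=\frac{\kappa}{2\gamma}.\tag{2}$$
This problem is solved uniquely by characteristics, and $\sigma(t)$ has a Lipschitz constant that depends only on the parameters. Let $p_l=\int e^{il\theta}p\,d\theta$. We take initial data in the class $\mathcal H$ on which
$$\|p\|_{\mathcal H}^2=\int_I\sum_{l\ge1}\frac{|p_l|^2}{l}\,d\omega$$
is finite. It contains all square-integrable densities.

For a constant field $\sigma_*>0$ and $\eta=\operatorname{Im}\omega\ge0$, put
$$\Lambda=\sqrt{\sigma_*^2-\omega^2},\qquad q=\frac{\Lambda+i\omega}{\sigma_*}.\tag{3}$$
The branch has $\operatorname{Re}\Lambda>0$ and $|q|<1$ for $\eta>0$. For real $\omega>\sigma_*$ we have $\Lambda=-i\Omega$, with $\Omega=\sqrt{\omega^2-\sigma_*^2}$, and $q=iy$, with $y=(\omega-\Omega)/\sigma_*$.

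The stationary densities of Ref. [3] have $p_l=q^l$. Oscillators with $\omega<\sigma_*$ sit at their attracting rest point, and the others drift. Self-consistency requires
$$\sigma_*=\kappa F(\sigma_*),\qquad F=1+\frac1{2\gamma}\int_Ik\,d\omega,\qquad k(\omega)=\sqrt{(1-\omega^2/\sigma_*^2)_+}.\tag{4}$$
By a stationary state we mean a root of (4). It is incoherence if $\sigma_*\le a$, partial death if $a<\sigma_*<b$, and death if $\sigma_*\ge b$.

Dead oscillators form point masses, which lie outside $\mathcal H$, so we measure closeness to a state through the field. We call the state *stable* if for every $\epsilon>0$ there is an $\epsilon_0>0$ such that each $p^0\in\mathcal H$ has a neighborhood $U$ and a waiting time $T_0$ with the following property:

> Suppose a population starts in $U$, is driven on $[0,T]$ by a field with $|\sigma-\sigma_*|\le\epsilon_0$, where $T\ge T_0$, and obeys (2) afterwards. Then $|\sigma-\sigma_*|\le\epsilon$ for all $t\ge T$, and $\sigma(t)\to\sigma_*$.

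The driving field may be imposed, or it may be the population's own. Imposing $\sigma_*$ shows that the basin of a stable state is nonempty, and continuous dependence on the data shows that the basin is open in $\mathcal H$. Small perturbations of stable incoherence keep $\sigma$ near $\sigma_*$ for all time. Whenever $\sigma\to\sigma_*$, the density converges weakly to the stationary one, and each oscillator has rotation number $\sqrt{(\omega^2-\sigma_*^2)_+}$.

We begin by stating the results. Let $r=\omega^2/\sigma_*^2$ for $\omega\le\sigma_*$, and $r=\omega y/\sigma_*$ for $\omega>\sigma_*$. If $\sigma_*<b$, define, for $\max(a,\sigma_*)<x<b$,
$$A(x)=\frac\pi4-\int_0^{\min(a,\sigma_*)}\frac{r\Lambda\,d\omega}{x^2-\omega^2},\qquad B(x)=\Big(\int_0^a+\int_b^\infty\Big)\frac{r\,d\omega}{x^2-\omega^2}.\tag{5}$$
Then $A$ increases and $B$ strictly decreases. Moreover $B\to-\infty$ at $b$, and $B\to+\infty$ at $a$ if $\sigma_*\le a$. Let $x_0$ be the zero of $B$, or $x_0=\sigma_*$ if $B$ has none. Set
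$$\mathcal S=KA(x_0)\quad(\sigma_*<b),\qquad\mathcal S=\kappa F'(\sigma_*)\quad(\sigma_*\ge b).$$

**Theorem 1.** *A stationary state with $\mathcal S<1$ is stable. If $\mathcal S>1$, the state has an eigenvalue with positive real part, and a nonconstant solution tends to it as $t\to-\infty$.*

**Theorem 2.** *Let $\gamma_c\approx0.2956$ be the real root of $\gamma^3+\gamma^2+3\gamma=1$.*

*(i) If $\gamma>\gamma_c$, then for every $\kappa>0$ there is exactly one stationary state, and it is stable.*

*(ii) If $\gamma<\gamma_c$, there are three stationary states on an interval of $\kappa$.*

*(iii) If $1/5\le\gamma<\gamma_c$, then on an interval of $\kappa$ a stable partial death state coexists with a stable death state.*

**Theorem 3.** *There is an absolute constant $c_0>0$ such that, if $\kappa\le c_0\gamma$, the stationary state is unique and attracts every initial density in $\mathcal H$.*

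Part (iii) corrects the phase diagram of Ref. [3], whose simulations showed no dependence on initial conditions. For example, both states are stable when $\gamma=1/4$ and $0.81\le\kappa\le0.815$. The number $\gamma_c$ is not new. Reference [6], citing Ariaratnam's unpublished thesis, reports it as the point where the death boundary changes from a saddle-node to an endpoint bifurcation. The region in Theorem 3 contains partial death states as well as incoherent ones, since it crosses the line $\kappa=1-\gamma$.

We now turn to the derivations, starting with the linear problem. Write $P=\operatorname{Re}\Pi(e^{i\theta})$, with $\Pi(z)=1+z$. The point $z=e^{i\theta}$ obeys
$$\dot z=i\omega z+\frac\sigma2(1-z^2),\qquad \frac{d|z|^2}{dt}=-2\eta|z|^2+\sigma(1-|z|^2)\operatorname{Re}z.\tag{6}$$
The flow $\Phi_t$ is a Möbius map [14], and densities with $p_l=z^l$ keep that form [7]. As in Ref. [7], we continue to $\eta>0$, where $\Phi_t$ maps the disk into itself and is holomorphic in $\omega$. Integrals over $I$ can then be moved to a contour $\Gamma$ that rises vertically from $a$, crosses horizontally, and descends to $b$.

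Linearizing (6) about $q$ gives the eigenvalue equation $\chi(\lambda)=1$, where
$$\chi(\lambda)=\frac K2\Big[J(\lambda)+\overline{J(\bar\lambda)}\Big],\qquad J(\lambda)=\int_\Gamma\frac{h\,d\omega}{\lambda+\Lambda},\qquad h=\frac{1-q^2}2\,\Pi'(q).\tag{7}$$
For incoherence this is the equation found in Ref. [3]. The function $\chi$ vanishes at infinity, and $\chi(0)=\kappa F'(\sigma_*)$. It is continuous on $\operatorname{Re}\lambda\ge0$, except for logarithmic singularities at $\pm i\Omega(w)$ for each *drifting edge*, meaning each $w\in\{a,b\}$ with $w>\sigma_*$. We claim that $\mathcal S<1$ implies the Penrose condition [15]
$$\chi(\lambda)\ne1\quad\text{for }\operatorname{Re}\lambda\ge0.\tag{8}$$

On the real axis, $\chi=K\int_I\chi_\omega\,d\omega$. Here $\chi_\omega=r/(\lambda+\Lambda)$ for dead oscillators and $\chi_\omega=r\lambda/(\lambda^2+\Omega^2)$ for drifting ones. In the death state, $|\chi(\lambda)|\le\chi(0)=\mathcal S$. So $\mathcal S<1$ gives (8), while $\mathcal S>1$ gives a positive real root.

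Now let $\sigma_*<b$. For real $\lambda>0$, $\chi_\omega$ is the real part of $h/(\lambda+\Lambda)$. This function is holomorphic for $\eta>0$, is conjugated by $\omega\mapsto-\bar\omega$, and equals $i/2\omega+O(\omega^{-2})$ at infinity. Integrating around a large semicircle gives $\int_0^\infty\chi_\omega\,d\omega=\pi/4$, and by analyticity this holds for $\operatorname{Re}\lambda>0$. We can therefore replace $I$ by its complement. When $x=\sqrt{\nu^2+\sigma_*^2}$ lies in the range of (5), the result is
$$\chi(i\nu)=K[A(x)+i\nu B(x)].\tag{9}$$
For $x>b$, $\operatorname{Im}\chi(i\nu)\neq0$, and for $x<a$, $\operatorname{Re}\chi(i\nu)=0$. Near the singularities $|\operatorname{Im}\chi|$ is large.

Thus the image of the indented imaginary axis can meet the ray $[1,\infty)$ only at $\nu=0$ or at the zero of $B$. Since $A$ increases, it misses the ray if $\mathcal S<1$, and (8) follows from the argument principle.

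If $\mathcal S>1$, there are three cases:

- If $\chi(0)>1$, there is a positive real root.
- If $\chi(0)=1$, the same is true, because $\chi'(0)=KB(\sigma_*)>0$.
- If $\chi(0)<1$, the curve crosses the ray twice in the same direction, giving two roots with $\operatorname{Re}\lambda>0$.

On densities with $p_l=z^l$, Eq. (2) is a polynomial differential equation for $z\in C(I)$. Its linearization is multiplication by $-\Lambda$ plus a rank-one operator, so these roots are isolated eigenvalues. The unstable manifold theorem gives a nonconstant solution with $z\to q$ as $t\to-\infty$. This solution is physical. By (6), $1-|z|^2$ keeps its sign, and for dead oscillators it would grow backward in time unless it vanished. This proves the second half of Theorem 1.

Next we deduce Theorem 2 from Theorem 1. We drop the star and regard $\kappa=\sigma/F(\sigma)$ as a function of $\sigma$. Both $d\kappa/d\sigma$ and $1-\chi(0)$ have the sign of
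$$H(\sigma)=2\gamma(F-\sigma F')=2\gamma+b\,k(b)-a\,k(a).\tag{10}$$
This function equals $2\gamma$ for $\sigma\le a$, decreases on $[a,b]$, and then increases to $4\gamma$. Its minimum is
$$H(b)=2\gamma-\frac{2(1-\gamma)\sqrt\gamma}{1+\gamma},$$
which has the sign of $\gamma-\gamma_c$. This proves (ii), the uniqueness in (i), and the stability of death in (i).

Let $\gamma>\gamma_c$. For incoherence, $\kappa=\sigma\le a$, so $\mathcal S\le\pi(1-\gamma)/8\gamma<1$. For partial death, $\mathcal S\le KA(b)$, and Eq. (4) reads $\sigma/K=2\gamma+\pi\sigma/4-\int_0^ak\,d\omega$. Hence
$$\sigma\Big[\frac1K-A(b)\Big]=2\gamma-\int_0^ak(\omega)\,\frac{b^2-2\omega^2}{b^2-\omega^2}\,d\omega.\tag{11}$$
Since $b^2>2a^2$, the right side decreases with $\sigma$. At $\sigma=b$ it equals $H(b)>0$. Thus $\mathcal S<1$, which proves (i).

For (iii), note that $H$ has zeros $\sigma_f\in(a,b)$ and $\sigma_d>b$. Every $\kappa>\kappa(\sigma_d)$ supports a death state with $H>0$, which is stable. Also $\kappa(\sigma_f)>\kappa(\sigma_d)$. For partial death, direct integration gives
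$$\sigma B(\sigma)=(\operatorname{artanh}s-s)-(2\operatorname{artanh}y-y),\qquad s=a/\sigma,\quad y=y(b).\tag{12}$$
At $\sigma_f$ we have $k(a)=\tau$, where $\tau=2\gamma/a\ge1/2$. Therefore
$$s\le\frac{\sqrt3}2,\qquad \frac b{\sigma_f}=(1+\tau)\sqrt{1-\tau^2}\le\frac{3\sqrt3}4.$$
The first bracket in (12) is then below $0.451$. The second is at least $y\ge(3\sqrt3-\sqrt{11})/4>0.469$. So for $\sigma$ just below $\sigma_f$ we have $B<0$ and $\mathcal S=\chi(0)<1$, which proves (iii).

The right side of (12) decreases with $\sigma$, and for $\gamma=1/4$ it is already negative at $\sigma=0.9$. The example above follows from $\kappa(b)\approx0.802$, $\kappa(0.9)\approx0.8090$ and $\kappa(\sigma_f)\approx0.8152$.

It remains to prove that (8) implies stability, and to prove Theorem 3. We need two lemmas. From here on, $z(\omega,t)=\Phi_t(0)$, so $z^l$ are the moments of an initially uniform population driven by the same field as $p$.

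**Lemma 1.** *For any bounded driving field,*
$$K\int_I\int_0^{2\pi} Pp\,d\theta\,d\omega=K\operatorname{Re}\int_\Gamma\Pi(z)\,d\omega+\phi(t),\qquad\phi\in L^2(0,\infty).\tag{13}$$
*Given $p^0\in\mathcal H$, one can choose $U$ and $T_0$ so that the $L^2$ and sup norms of $\phi$ on $[T_0,\infty)$ are as small as desired, for all fields and all data in $U$.*

*Proof.* We use an energy identity of Dietert [11]. Let $f_l=p_l-z^l$ and $g_l(\xi,t)=\int_Ie^{i\omega\xi}f_l\,d\omega$. Then $g_0=0$ and
$$\partial_tg_l=l\,\partial_\xi g_l+\tfrac12l\sigma(g_{l-1}-g_{l+1}).$$
For smooth data, the coupling terms telescope in the derivative of $\sum_l l^{-1}\int|g_l|^2d\xi$. Integrating over all $\xi$ shows that $\|f\|_{\mathcal H}$ is conserved. Integrating over $\xi>0$ gives
$$\int_0^\infty\sum_{l\ge1}\Big|\int_If_l\,d\omega\Big|^2dt\le2\pi\|f(0)\|_{\mathcal H}^2.$$
Both facts extend by density. So both norms of $\phi$ are at most $C\|f(0)\|_{\mathcal H}$, and by linearity it suffices to treat data with finitely many moments, each a polynomial in $\omega$.

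For such data, $f_l$ is a finite combination of the Taylor coefficients of $\Phi_t^l$ of positive order. By (6), the logarithmic time derivative of $|\Phi_t'|/(1-|\Phi_t|^2)$ is at most $-\eta$. Cauchy's estimates then give $|f_l|\le C_le^{-\eta t}$ on $\Gamma$. Hence $|\phi|\le C/(1+t)$, whatever the field. ∎

The conservation law, with Gronwall's inequality for $\sigma$, also gives the continuous dependence in $\mathcal H$ used earlier.

Now put $u=\sigma-\sigma_*$ and $\zeta=(z-q)/(1-\bar qz)$. Wherever $|q|<1$, Eq. (6) becomes
$$\dot\zeta=-\Lambda\zeta-\mu\zeta^2+u\Big[\frac{\beta-\bar\beta\zeta^2}2-\frac{2i\operatorname{Im}q}{1-|q|^2}\,\zeta\Big],\qquad\beta=\frac{1-q^2}{1-|q|^2},\quad\mu=\frac{\sigma_*\operatorname{Re}q}q.\tag{14}$$
From (3),
$$\operatorname{Re}\Lambda=\eta\,\frac{1+|q|^2}{1-|q|^2},\qquad\operatorname{Re}\Lambda-|\mu|=\eta\,\frac{1-|q|}{1+|q|}.$$
So the energy $E=-\log(1-|\zeta|^2)$ satisfies
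$$\dot E\le u\operatorname{Re}(\bar\beta\zeta)-2\eta\,\frac{1-|q|}{1+|q|}\,(e^E-1),\tag{15}$$
with equality for real $\omega>\sigma_*$. This is the passivity property. On the real axis it is the analogue of the energy balance behind the nonlinear Plancherel identity of scattering theory.

If $u\to0$, (15) gives $z\to q$ for $\eta>0$. The proof of Lemma 1, with polynomial weights in $\omega$, then gives the weak convergence claimed earlier. The rotation numbers follow by comparison with the equations $\dot\theta=\omega\pm\epsilon-\sigma_*\sin\theta$.

**Lemma 2.** *Let $\eta>0$, and suppose $D=(1-|q|^2)\operatorname{artanh}|\zeta|$ is at most $D_0$ at time $t_0$. Then for $t>t_0$,*
$$\eta|\zeta|\le m(t):=2\sup_{t_0\le t'<t}\frac1{t-t'}\int_{t'}^t|u|+\frac{2D_0}{t-t_0}.\tag{16}$$
*In particular, $|z-q|\le4m/\operatorname{Re}\Lambda$ when $\eta\ge2m$.*

*Proof.* Equation (14) gives $\dot D\le|u|-\eta|\zeta|/2$. Suppose (16) fails at time $t$. If $\eta|\zeta(t')|\le m(t)$ at some earlier time, integrate from the last such time to get $D(t)\le D(t')$, a contradiction. Otherwise integrate from $t_0$ to get $D(t)<0$, again a contradiction. The last claim follows from $z-q=(1-|q|^2)\zeta/(1+\bar q\zeta)$. ∎

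By the Hardy–Littlewood maximal theorem, the first term in (16) is bounded in $L^2$ by a constant times the $L^2$ norm of $u$.

We now assume (8) and prove stability. At each edge $w\in\{a,b\}$ with $w\ge\sigma_*$, cut the short segment $w+i[0,\delta]$ from $\Gamma$, and call the remainder $\Gamma_\delta$. We choose first $\delta$, then $\epsilon$, then $\epsilon_0$, and finally $T_0$ and $U$.

We write $\epsilon_1$ for a bound that the last two choices make arbitrarily small. The constants $c$ and $C$ are independent of all these choices, and $C_\delta\ge1$ depends only on $\delta$ among them. Suppose $|u|\le\epsilon$ on $[T,t_*]$, and let $\|\cdot\|$ be the $L^2$ norm on that interval. Our goal is a bound on $\|u\|$ that does not depend on $t_*$.

On $\Gamma_\delta$ the dynamics is nearly linear, because $\operatorname{Re}\Lambda\ge c\delta$ there. For $u=0$ the solution is $(z-q)/(1+qz)=-qe^{-\Lambda t}$, which converges uniformly. In general, $d=z-q$ obeys
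$$\dot d=-\Lambda d+\tfrac12(1-q^2)u+O(|d|^2+|u||d|).$$
Continuous dependence and Gronwall's inequality give $|d|\le\epsilon_1$ at time $T$, and $|d|\le C_\delta\epsilon$ up to time $t_*$. Young's inequality then yields, uniformly on $\Gamma_\delta$,
$$\Big\|\Pi(z)-\Pi(q)-h\int_T^te^{-\Lambda(t-t')}u(t')\,dt'\Big\|\le C_\delta(\epsilon_1+\epsilon\|u\|).\tag{17}$$

An edge with $w=\sigma_*$ contributes little. On its segment, $1-|q|$, $|q-i|$ and $\operatorname{Re}\Lambda$ are all of order $\sqrt\eta$. Equation (6) gives $1-|z|\ge c\eta$, so $D\le C$ at all times. Apply Lemma 2 with $t_0=T-1/\epsilon_0$, taking $T_0\ge1/\epsilon_0$. This gives
$$m\le C\epsilon,\qquad\|m\|\le C\|u\|+C\sqrt{\epsilon_0}.$$
For $\eta\ge2m$ we have $|z-q|\le Cm/\sqrt\eta$. In particular, $|z-i|\le C\sqrt m$ at $\eta=2m$. The Schwarz–Pick lemma, applied to $\omega\mapsto z$, then gives $|z-q|\le\min(2,Cm^{3/2}/\eta)$ for $\eta<2m$. If $\epsilon\le\delta^2$, it follows that
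$$\int_0^\delta|z-q|\,d\eta\le C\sqrt\delta\,m.\tag{18}$$

The drifting edges need more care. On their segments $|q|$ is bounded away from 1, and
$$\Lambda=-i\Omega+O(\eta),\qquad\mu=O(\eta),\qquad\beta=\beta_w+O(\eta),$$
where $\Omega=\Omega(w)$ and $\beta_w>0$. With sums running over the drifting edges, define
$$G_w=\int_0^\delta\bar\beta\zeta\,d\eta,\qquad X=\sum_w\operatorname{Re}G_w,\qquad W(t)=\sum_w\int_0^\delta E\,d\eta,$$
$$Q=W(t_*)+\sum_w\int_0^\delta\eta\,\|\zeta\|^2d\eta.$$
On $[0,T]$, (15) gives $E\le\log(1+C\epsilon_0/\eta)+Ce^{-c\eta t}$. Hence $W(T)\le\epsilon_1^2$. Integrating (15) over the segments and over $[T,t_*]$ gives
$$cQ\le\epsilon_1^2+\langle u,X\rangle.\tag{19}$$

The quantity $Q$ also controls the nonlinear output of the edges, although $\zeta$ need not be small there. Since $|\zeta|\le1$, we have $\int_0^\eta|\zeta|^2\le\eta$, and so
$$\Big(\int_0^\delta|\zeta|^2d\eta\Big)^2\le2\int_0^\delta\eta|\zeta|^2d\eta.\tag{20}$$
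Moreover,
$$\Pi(z)-\Pi(q)=\frac{2h(w)}{\beta_w^2}\,\bar\beta\zeta+O(\eta|\zeta|+|\zeta|^2).$$
The edge therefore adds $\operatorname{Re}(\alpha_wG_w)$ to $u$, up to an error of norm $C\sqrt Q$. Here $\alpha_w=\pm2iKh(w)/\beta_w^2\ne0$, with the plus sign at $a$.

Let $V=\|u\|+\sqrt Q+C_\delta\epsilon_1$, and take $\epsilon$ so small that $C_\delta\epsilon\le\delta^{1/4}$. Combining (13), (17), (18) and (20), we obtain on $[T,t_*]$
$$(1-\chi_\delta)u=\sum_w\operatorname{Re}(\alpha_wG_w)+e,\qquad\|e\|\le C\big(\sqrt Q+\delta^{1/4}V+C_\delta\epsilon_1\big).\tag{21}$$
Here $\chi_\delta$ is the causal convolution whose Laplace transform is (7) with $\Gamma$ replaced by $\Gamma_\delta$.

We next invert $1-\chi_\delta$. On the segment at a drifting edge, $\Lambda=-i\Omega+w\eta/\Omega+O(\eta^2)$. Hence, for $\operatorname{Re}\lambda\ge0$ and $\lambda$ near $i\Omega$,
$$\chi_\delta(\lambda)=\alpha_w\frac{\beta_w^2\Omega}{4w}\log\frac1{\delta+|\lambda-i\Omega|}+O(1),\tag{22}$$
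uniformly in $\delta$. The conjugate formula holds near $-i\Omega$. Away from these points, $\chi_\delta\to\chi$ uniformly as $\delta\to0$. By (8), for small $\delta$ the function $R=1/(1-\chi_\delta)$ is holomorphic and bounded by $C$ in the right half-plane. It therefore defines a causal operator on $L^2$ of norm at most $C$.

Put $L=\log(1/\delta)$. On the window $|\nu-\Omega|\le\sqrt\delta$, Eq. (22) gives
$$|R(i\nu)|\le C/L,\qquad\operatorname{Re}[\alpha_wR(i\nu)]\le-c/L.\tag{23}$$
Thus the rest of the population applies negative feedback to each edge, whatever the phase of $\alpha_w$.

The spectrum of $G_w$ lies mostly in this window. Indeed, (14) gives $\|\dot G_w-i\Omega G_w\|\le C\delta V$, and $|G_w|^2\le C\delta W\le C\delta V^2$ at the times $T$ and $t_*$. Extend $G_w$ and $e$ by zero outside $[T,t_*]$. Integration by parts in the Fourier transform shows that
$$\|G_w-G_w^\circ\|_{L^2(\mathbb R)}\le C\delta^{1/4}V,\tag{24}$$
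where $G_w^\circ$ is the part of $G_w$ with spectrum in the window. Let $M^2=\sum_w\|G_w^\circ\|_{L^2(\mathbb R)}^2$. For small $\delta$, the windows and their mirror images are disjoint.

Let $\tilde u$ be $R$ applied to the right side of (21). By causality, $\tilde u=u$ on $[T,t_*]$, so $\langle u,X\rangle=\langle\tilde u,X\rangle$. Plancherel's theorem, with (23) and (24), gives
$$\|u\|\le\|\tilde u\|_{L^2(\mathbb R)}\le C\big(M/L+\sqrt Q+\delta^{1/4}V+C_\delta\epsilon_1\big),\tag{25}$$
$$\langle u,X\rangle\le-cM^2/L+CMV/L+C\delta^{1/4}V^2.\tag{26}$$
From (19) and (26),
$$Q+M^2/L\le CV^2/L+C\epsilon_1^2.$$
Inserting this in (25) gives $V\le CV/\sqrt L+CC_\delta\epsilon_1$. We now fix $\delta$ so that $C/\sqrt L\le1/2$, and conclude that
$$\|u\|\le2CC_\delta\epsilon_1.\tag{27}$$

Just after time $T$, Lemma 1 and the bounds above give $|u|\le C\epsilon_1$. Since $u$ is Lipschitz, it cannot rise from $\epsilon/2$ to $\epsilon$ without accumulating $\|u\|^2\ge c\epsilon^3$. For small $\epsilon_1$ this contradicts (27). Hence $|u|<\epsilon$ for all later times and $u\in L^2(T,\infty)$. A Lipschitz function in $L^2$ tends to zero, so Theorem 1 is proved.

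Finally, we prove Theorem 3. Let $K\le1/4$, and let $\sigma_*$ be any root of (4). Roots exist and satisfy $\kappa\le\sigma_*\le2\kappa\le\gamma$, because $1\le F\le2$. Now $\|\cdot\|$ is the norm on $[1,t_*]$, the constant $C$ is absolute, and $C'$ may depend on everything except $t_*$.

Lemma 2 with $t_0=0$ and $D_0=1$ gives $|\zeta|\le\min(1,m/\eta)$ throughout the upper half-plane, with $\|m\|\le C\|u\|+C'$. By (13),
$$\|u\|^2=K\Big\langle u,\operatorname{Re}\int_I(z-q)\,d\omega\Big\rangle+\langle u,\phi\rangle.\tag{28}$$
If $a<\sigma_*$, move the part $[a,\sigma_*]$ of the integral to a rectangle of height $\sigma_*$. There $\operatorname{Re}\Lambda\ge\sqrt{\sigma_*\eta/2}$, so by Lemma 2 this part is at most $Cm$ in modulus.

On the remaining interval $I_1=[\max(a,\sigma_*),b]$, write
$$z-q=(1+q^2)v+qv(z-q),\qquad v=\frac{z-q}{1+qz}.$$
The function $v$ is holomorphic in $\omega$. For $\operatorname{Re}\omega\ge\sigma_*$, Eq. (3) gives $2\operatorname{Re}q\le1-|q|^2$, and therefore $|v|\le3|\zeta|$. The second term is then at most $6\min(1,m^2/\eta^2)$. Moving its integral to two vertical half-lines bounds that integral by $24m$.

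For the first term, let $Z(\omega)=(1+q^2)\int_1^{t_*}uv\,dt$. For real $\omega>\sigma_*$ we have $v=\zeta$, and the equality in (15) gives
$$\operatorname{Re}Z=\frac{1-y^2}{\beta}\,[E(t_*)-E(1)]\ge-C'.$$
This sign allows us to smooth the edges. The weight $\psi=(\omega-a+\gamma)(b+\gamma-\omega)/\gamma^2$ exceeds 1 on $I_1$ and is nonnegative on $I_2=[\max(a-\gamma,\sigma_*),b+\gamma]$. Hence
$$\int_{I_1}\operatorname{Re}Z\,d\omega\le\operatorname{Re}\int_{I_2}\psi Z\,d\omega+C'.$$

Move the last integral to a rectangle of height $\gamma$, and use $|Z|\le3|1+q^2|\,\|u\|\|m\|/\eta$. On the top, and on any side that starts at a zero of $\psi$, we have $|\psi|\le C\eta/\gamma$. On a side that starts at $\sigma_*$, we have $|\psi|\le C$ and $|1+q^2|\le C\min(1,\sqrt{\eta/\sigma_*})$. Since $\gamma/\sigma_*\le1/2K$, the integral is at most $C\log(1/K)\|u\|\|m\|$.

Equation (28) now gives
$$\|u\|^2\le CK\log(1/K)\,\|u\|^2+C'(1+\|u\|).$$
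For $K$ below an absolute constant, $\|u\|$ is bounded independently of $t_*$, and so $u\to0$. The root $\sigma_*$ was arbitrary, so it is unique. This proves Theorem 3.

The nonlinear stability argument also covers the sharper pulses $P_n\propto(1+\cos\theta)^n$ considered in Ref. [3]. It used only that $\Pi$ is a polynomial and that $h(w)\ne0$ at the drifting edges. For $P_n$, the harmonic function $\operatorname{Im}[z\Pi'(z)]$ equals $-P_n'(\theta)\ge0$ on the upper unit semicircle and vanishes on the real diameter. It is therefore positive at $z=iy$, so $h(w)\neq0$. Hence, for every $n$, each stationary state of the corresponding model that satisfies (8) is stable.

Several questions remain. Our results concern the infinite-$N$ limit and do not treat the locked or partially locked phases. Attraction from all initial data is proved only for small $\kappa/\gamma$, and we have not evaluated $c_0$. It is natural to ask whether it holds at every coupling when $\gamma>\gamma_c$. Theorem 2 shows that no smaller threshold is possible.
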